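# Rise and Fall of Entanglement Entropy in the Stückelberg Holographic Insulator/Superconductor Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the s-wave holographic insulator/superconductor transition find that the entanglement entropy of a strip first rises and then falls with the chemical potential $\mu$, and this pattern has been proposed to be universal. We study it analytically in the fully back-reacted Stückelberg model. When the condensing operator has dimension $\Delta\ge5/2$, the entropy rises at the onset of condensation for every strip width and every back reaction strength $\beta$. For $2<\Delta<3$ and large $\mu$, its finite part lies below $-c\,\beta^{2/(4-\Delta)}\mu^2$ when $\beta$ is small, but above $+c\,\beta^{7/3}\mu^2$ when $\beta$ is large. This proves the non-monotonic behavior at weak back reaction and shows that the fall is not universal.

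## 1 Introduction

Entanglement entropy can distinguish phases of matter even at zero temperature. In strongly coupled theories with a gravity dual, it is given by the area of a minimal surface [1]. A natural place to use it is the holographic insulator/superconductor transition [2,3], in which the AdS soliton develops charged scalar hair above a critical chemical potential $\mu_c$.

Ref. [4] found numerically that the entropy rises just above $\mu_c$, passes through a maximum and then falls. Cai, He, Li and Li [5] found the same pattern in the Stückelberg model [6] for $\Delta=5/2$ and $\beta=0.25$, whatever the order of the transition, and proposed that it is universal in the s-wave model. It has since been seen for other charges, nearby masses and a quartic Stückelberg coupling [7], with Born-Infeld electrodynamics [8], and recently alongside subregion complexity [9]. In the p-wave model the entropy only increases [10]. These studies are numerical, and to our knowledge neither the rise nor the fall has been derived from the field equations.

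In this paper we derive both, and we find that their status differs. The rise occurs for any back reaction. The behavior at large $\mu$ depends on its strength. For the mass used in Ref. [5], the finite part $s$ of the entropy obeys

$$
s\le -c\,\beta^{4/3}\mu^2\quad(\beta\ \text{small}),\qquad s\ge c\,\beta^{7/3}\mu^2\quad(\beta\ \text{large}),\tag{1}
$$

with $c>0$. Both inequalities hold for solutions of the full nonlinear equations at fixed $\beta$.

The growth comes from a long charged throat in the bulk. A link between such throats and a positive area term in the entropy was observed for charged black branes in Ref. [11], and examined for black brane superconductors in Ref. [12]. Here we show that the boundary condition on the scalar forces a throat to form inside the soliton, and we bound its area.

Section 2 sets up the model, and Section 3 derives estimates on the hairy soliton. Section 4 applies them to the entanglement entropy, and Section 5 concludes. The appendix shows that solutions with arbitrarily large $\mu$ exist.

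## 2 Stückelberg Insulator/Superconductor Model

We set the AdS radius to one and gauge away the Stückelberg field. The action of Ref. [5] is then

$$
S=\int d^5x\sqrt{-g}\Big[\frac{R+12}{2\kappa^2}-\frac1{\tilde g^2}\Big(\frac14F^2+(\nabla\psi)^2+m^2\psi^2+\mathcal F A^2\Big)\Big],\tag{2}
$$

with $\mathcal F=\psi^2+\zeta\psi^6$ and $\zeta\ge0$. The back reaction parameter is $\beta=\kappa/\tilde g$. It is related to the charge $q$ of Refs. [3,4,7] by $\beta^2=1/(2q^2)$. We write $M=-m^2=\Delta\Delta_-$, where $\Delta_-=4-\Delta$. Except in Section 4.1 we assume $2<\Delta<3$, so that $3<M<4$ and $1<\Delta_-<2$.

Using the proper distance $u$ from the tip, we take

$$
ds^2=du^2-a^2dt^2+b^2(dx_1^2+dx_2^2)+w^2d\eta^2,\qquad A=\phi\,dt,\tag{3}
$$

where all functions depend only on $u$ and $\eta$ has period $\pi$. At the tip, $w=0$, $w'=2$ and $a'=b'=\psi'=\phi'=0$. We choose $\phi(0)\ge0$ and define

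$$
\sigma=bw,\quad v=b^2w,\quad W=av,\quad H=\frac{b'}b,\quad H_a=\frac{a'}a=H+J,\quad \frac{w'}w=H+D,
$$

$$
k=\frac{v'}v=3H+D,\qquad U=k+J,\qquad \Theta=\frac{W'}W=k+H_a,
$$

$$
p=\frac\phi a,\quad E=\frac{\phi'}a,\quad \lambda=-\frac{\psi'}\psi,\quad \Psi=\beta\psi,\quad N=\mathcal Fp^2,\quad n=1+3\zeta\psi^4 .
$$

Note that $\psi^2\le\mathcal F\le n\psi^2\le3\mathcal F$. The equations of motion are

$$
(W\lambda)'=W(\lambda^2+M+np^2),\tag{4}
$$

$$
p'=E-H_ap,\qquad (vE)'=2v\mathcal Fp,\tag{5}
$$

$$
(WH)'=W\big(4+\tfrac23M\Psi^2-\tfrac13\beta^2E^2\big),\quad (WD)'=0,\quad (WJ)'=\beta^2W(E^2+2N),\tag{6}
$$

$$
k'+\tfrac23k^2+\tfrac13D^2=6+M\Psi^2-\Psi'^2-\beta^2\big(\tfrac12E^2+N\big).\tag{7}
$$

The last equation in (6) integrates to $J=\beta^2pE$. We will also use the combinations

$$
(WH_a)'=W\big[4+\tfrac23M\Psi^2+\beta^2(\tfrac23E^2+2N)\big],\tag{8a}
$$

$$
(Wk)'=W(12+2M\Psi^2-\beta^2E^2),\tag{8b}
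$$

$$
(WU)'=W(12+2M\Psi^2+2\beta^2N),\tag{8c}
$$

$$
\Theta'+\Theta^2=16+\tfrac83M\Psi^2+\beta^2(2N-\tfrac13E^2),\tag{8d}
$$

$$
a\,(k/a)'=-\tfrac13k^2-\tfrac23D^2-2\Psi'^2-2\beta^2N,\tag{8e}
$$

$$
\Theta^2=16+D^2+J^2-\tfrac23DJ+\tfrac83(\Psi'^2+M\Psi^2+\beta^2N)-\tfrac43\beta^2E^2.\tag{8f}
$$

By a *hairy soliton* we mean an asymptotically AdS solution whose scalar has no node and no source. Thus $\psi>0$, and as $u\to\infty$ we have $a/b\to1$, $w/b\to1$, $k\to3$, $\phi\to\mu$ and $\lambda\to\Delta$. By (8e), such a solution has $k>0$ everywhere.

## 3 Structure of the Hairy Soliton

This section assumes only that $\psi>0$ and $k>0$ for all $u>0$. We call such solutions *admissible*.

The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $\Delta$ and $\zeta$, and **not on $\beta$ or on the solution**. We write $f\asymp g$ for $cg\le f\le Cg$, and put $Z=\sqrt{1+\Psi^2}$.

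### 3.1 Bounds in the interior

Equations (4)–(6) and (8a) give $p,E,J\ge0$ and $\lambda,D,H_a>0$. Hence $\psi$ decreases, while $a,v,W,w$ and $\sigma$ increase.

Since $\Theta=(4U-D-J)/3$, Eq. (8c) gives $U'\ge12+2M\Psi^2-\frac43U^2$. As $U$ starts at $+\infty$ and $\Psi$ decreases,

$$
U\ge3\sqrt{1+M\Psi^2/6}.\tag{9}
$$

Next, $(W\lambda\Psi^2)'\le W(M\Psi^2+3\beta^2N)\le\frac32(WH_a)'$, so

$$
-(\Psi^2)'=2\lambda\Psi^2\le3H_a.\tag{10}
$$

For $X=\Theta+2k$, Eqs. (7) and (8d), together with $X^2\le4(\Theta^2+\frac43k^2)$, give

$$
X'+\tfrac14X^2+\tfrac23D^2+\beta^2E^2\le28+19\Psi^2.\tag{11}
$$

By (10) and (11), the function $Y=X^2-76\Psi^2-568$ obeys $Y'\le-XY/2$. It can therefore be positive only on an initial interval, where $Y'\le-Y^{3/2}/2$. Hence $Y\le16/u^2$, and

$$
X\le C(Z+1/u),\qquad -(\Psi^2)'\le C(Z+1/u).\tag{12}
$$

In particular, $|Z'|\le C$ for $u\ge1$, so $Z$ changes by a bounded factor on any unit interval there. We now show that, for $u\ge3$,

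$$
H_a\asymp\Theta\asymp Z,\quad \lambda\asymp1/Z,\quad np^2\le C,\quad (1+\beta)E\le CZ,\quad D\le Ce^{-cu}.\tag{13}
$$

The lower bounds hold for $u\ge2$. They follow by integrating $H_a'\ge cZ^2-CZH_a$ and $\lambda'\ge M-CZ\lambda$ over $[u-1,u]$.

For the upper bound on $\lambda$, note that $\lambda'\ge\lambda(\lambda-\Theta)$, and that $\Theta\le CZ(u)$ at all points beyond a given $u\ge1$. Since $\lambda$ cannot blow up, $\lambda\le CZ$. Combining this with (10) gives $\lambda\le C/Z$.

On the interval $[u,u+1/Z]$, each of $n,p,E,D$ can drop by at most a bounded factor. Integrating $\lambda'\ge np^2-C$ over it bounds $np^2$. Integrating $E=p'+H_ap$ and (11) bounds $E$, $\beta E$ and $D$ by $CZ$. Finally, $D'=-\Theta D$ gives $D(3)\le CZ(2)e^{-cZ(2)}\le C$, followed by exponential decay. This proves (13).

Since $\ln(b/w)=\int_u^\infty D$, we also have $\sigma\asymp b^2$ and $v\asymp b^3$ for $u\ge3$.

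### 3.2 Approach to the boundary

Put $\delta^2=(M-3)/M$. Let $u_\delta$ be the first point $u\ge3$ at which $\Psi\le\delta$. Let $u_*\ge u_\delta$ be the first at which also $\psi\le1$. Subscripts $\delta$ and $*$ denote values at these points.

Beyond $u_\delta$, the scalar decays exponentially by (13). Equation (8d) then gives $(\Theta-4)'\le-8(\Theta-4)+C\Psi^2$, and (4) gives $\lambda'\ge(\lambda-\Delta_-)(\lambda-\Delta)-(\Theta-4)\lambda$. Therefore

$$
\Theta\le4+Ce^{-c(u-u_\delta)},\qquad \lambda\ge\Delta_--Ce^{-c(u-u_\delta)}.\tag{14}
$$

The geometry cannot stay close to $AdS_2\times\mathbb R^3$ in this region, because $M>3$ violates the $AdS_2$ stability bound (cf. Ref. [13]). To make this quantitative, combine (4) and (8c):

$$
\Big(\lambda-\frac U4\Big)'+H\Big(\lambda-\frac U4\Big)=\Big(\lambda-\frac U2\Big)^2+M-3-\frac{M\Psi^2}2+\Big(n-\frac{\beta^2\mathcal F}2\Big)p^2\ge\frac{M-3}2 .
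$$

Here $\lambda-U/4$ is bounded, $|H|\le(k+D)/3$, and $D$ is integrable. So $\int k\ge cT-C$ on any interval of length $T$ beyond $u_\delta$.

Now let $\tau=u-u_*\ge0$. From $E'=-kE+O(\psi^2)$ we obtain $E\le C(E_*+\psi_*^2)e^{-c\tau}$, and hence $\beta E\le Ce^{-c\tau}$. Then (6) gives $J\le Ce^{-c\tau}$, and (8f) gives $\Theta=4+O(e^{-c\tau})$. It follows that $H=1+O(e^{-c\tau})$ and $k=3+O(e^{-c\tau})$.

We repeat these steps using the values of $k$ and $\Theta$ just found, and the bound $\psi\le C\psi_*e^{-\Delta_-\tau}$ from (14). With $\gamma=\min(2\Delta_-,5/2)>2$, the result is

$$
a\asymp b\asymp b_*e^{\tau},\qquad E\le C(E_*+\psi_*^2)e^{-\gamma\tau},\qquad |H-1|+D+J\le Ce^{-\gamma\tau}.\tag{15}
$$

Integrating $\phi'=aE$ gives

$$
\mu\le Cb_*(p_*+E_*+\psi_*^2)\le Cb_*.\tag{16}
$$

Thus every admissible solution is asymptotically AdS. By (4), $\lambda$ tends to either $\Delta_-$ or $\Delta$.

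### 3.3 Large chemical potential

Fix $\beta$ and consider a family of solutions with $\Psi(3)$ bounded. By (12), $\Psi^2$ is at most a fixed multiple of $1+|\ln u|$ on $(0,3]$. Hence $H\le\int_0^u(4+\frac23M\Psi^2)$ is bounded above there.

By (8c), $W(H_a+2H)=W(U-D)$ increases from zero, so $ab^2$ increases. Since $WD$ is constant, $wD\le2$. Then $w'\le Hw+2$ bounds $w(3)$. Equation (13) bounds $u_*$ and $b_*$, and (16) bounds $\mu$.

Consequently, $\mu\to\infty$ at fixed $\beta$ forces $\Psi(3)\to\infty$. It also forces $u_\delta\to\infty$, because $|Z'|\le C$, and $b_*\to\infty$, by (16).

## 4 Entanglement Entropy

As in Ref. [5], we take a strip of width $\ell$ along $x_1$, of length $L_2\to\infty$ along $x_2$, and wrapping the circle. The minimal surface is a curve in the $(x_1,u)$ plane. With a cutoff at $b=\Lambda\to\infty$,

$$
S_{\mathcal A}=\frac{2\pi^2L_2}{\kappa^2}\min\int\sqrt{\sigma^2du^2+v^2dx_1^2}=\frac{2\pi^2L_2}{\kappa^2}\big(\Lambda^2+s(\ell)\big).\tag{17}
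$$

One competitor is the disconnected surface, which consists of two sheets ending at the tip. Since $\sigma=\Lambda^2+o(1)$ at the cutoff and $\sigma'/\sigma=2H+D$,

$$
s(\ell)\le s_{\rm dis}=\int_0^\infty\sigma\,(2-2H-D)\,du.\tag{18}
$$

We establish three statements. Each holds for all $\zeta\ge0$ and all $\ell>0$.

**(A) Onset.** Let $\Delta\ge5/2$ and $\beta>0$. On the branch that bifurcates from the AdS soliton, $s(\ell)$ has a strictly positive derivative with respect to $\psi(0)^2$ at the critical point.

**(B) Weak back reaction.** Let $2<\Delta<3$. There are $\beta_0,c>0$ such that, for $0<\beta\le\beta_0$, every hairy soliton with sufficiently large $\mu$ has $s(\ell)\le-c\,\beta^{2/(4-\Delta)}\mu^2$.

**(C) Strong back reaction.** Let $2<\Delta<3$. There are $\beta_1,c>0$ such that, for $\beta\ge\beta_1$, every hairy soliton with sufficiently large $\mu$ has $s(\ell)\ge c\,\beta^{7/3}\mu^2$.

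The constants $\beta_0,\beta_1,c$ depend only on $\Delta$ and $\zeta$. How large $\mu$ must be depends also on $\beta$ and, in (C), on $\ell$.

### 4.1 Onset of condensation

We work to second order in the scalar amplitude and use the coordinate $y=b^2$. At this order $E^2$ and $\zeta$ drop out. The scalar is the positive normalizable solution of

$$
\mathcal L\psi\equiv\big(y(y^2-1)\psi_y\big)_y+\tfrac14(My+\mu_c^2)\psi=0,\qquad y\ge1.\tag{19}
$$

**The perturbed metric.** Write $y^2H^2=y^2-1+\beta^2h$ and $w=bHe^{\beta^2\xi}$, so that the AdS soliton has $h=\xi=0$. Define

$$
j(y)=\mu_c^2\int_1^y\psi^2dz,\qquad I(y)=\int_y^\infty\frac{j\,dz}{z(z^2-1)}.
$$

To the order needed, $W=y\sqrt{y^2-1}$, $WD=2$ and $WJ=\beta^2j$. Equations (6) and (7) become

$$
h_y=\frac{2j}{3y(y^2-1)}-\frac43y(y^2-1)\psi_y^2+\frac{My-\mu_c^2}3\psi^2,
$$

$$
\xi_y=\frac43y\psi_y^2+\frac{j_y}{3(y^2-1)}-\frac{2j}{3y(y^2-1)^2}-\frac{j}{2y(y^2-1)} .
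$$

Using (19) and $\xi(\infty)=0$, we find

$$
h=h_\infty+\tfrac23\big[j_\infty-j-I-2y(y^2-1)\psi\psi_y\big],\qquad
\xi=\frac{j}{3(y^2-1)}-\frac I6-\frac43\int_y^\infty z\psi_z^2dz.\tag{20}
$$

The tip condition $w'(0)=2$ reads $h=4\xi+\frac23M\psi^2$ at $y=1$. On the other hand, multiplying (19) by $(y\psi)_y$ and integrating gives

$$
(M+\mu_c^2)\,\psi^2\big|_{y=1}=j_\infty+8\int_1^\infty y\psi_y^2dy .
$$

Together these imply $h_\infty=0$.

**The perturbed area.** Let $\mathcal A(v_1)=2\int_{v\ge v_1}\sigma\,du$. We have $2\sigma\,du=e^{\beta^2\xi}dy$ and $v^2=y(y^2-1+\beta^2h)e^{2\beta^2\xi}$. So the variation of $\mathcal A$ at fixed $v_1$ is $\beta^2K$, where

$$
K(y)=\int_y^\infty\xi\,dz+\theta\,[h+2(y^2-1)\xi],\qquad \theta=\frac y{3y^2-1}.
$$

The disconnected surface has area $\mathcal A(0)$. A connected extremal surface turning at $v=v_t$ has area

$$
v_t\ell+\int_{v_t}^\infty\mathcal A(v)\,d\sqrt{1-v_t^2/v^2},
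$$

and this expression is stationary in $v_t$. In either case the variation of $s$ is $\beta^2$ times an average of $K$. It therefore suffices to prove that $K(y)>0$ for all $y\ge1$.

Put $y_s=\theta(y^2+1)=y-2\theta(y^2-1)$. Then (20) gives

$$
K=\frac23\theta j_\infty+\int_y^\infty\frac{(z+y-2y_s)\,j\,dz}{6z(z^2-1)}-\frac43\mathcal R,\tag{21}
$$

$$
\mathcal R=\int_y^\infty z(z-y_s)\psi_z^2dz+\theta y(y^2-1)\psi\psi_y .
$$

**Bounds on the mode.** With $\nu=\Delta/2\ge5/4$, we claim that

$$
\mu_c^2\ge\frac{18\nu}7,\qquad \frac{\nu}{y+1/2}\le-\frac{\psi_y}\psi\le\frac\nu y.\tag{22}
$$

We use the standard comparison methods of Barta and Sturm. For $f=\omega^\nu$ with $\omega=1/(y+\alpha)$,

$$
\frac{\mathcal Lf}f=\frac{\mu_c^2}4-\nu G,\qquad G=(2\nu-1)\alpha+\nu(1-3\alpha^2)\omega-(\nu+1)\alpha(1-\alpha^2)\omega^2 .
$$

The Wronskian $y(y^2-1)(f\psi_y-\psi f_y)$ vanishes at both ends and has derivative $-\psi\mathcal Lf$. So $\mathcal Lf$ must change sign. We use three values of $\alpha$.

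- For $\alpha=3/7$, $G$ is concave in $\omega$. Its endpoint values, $3(2\nu-1)/7$ and $\nu-3/5$, are both at least $9/14$. This gives the bound on $\mu_c$.
- For $\alpha=0$, $\mathcal Lf$ passes once from negative to positive as $y$ grows. The Wronskian is nonnegative, which gives the upper bound on $-\psi_y/\psi$.
- For $\alpha=1/2$, the Rayleigh inequality $\int f\mathcal Lf\le0$ gives $\mu_c^2/(4\nu)\le\nu-\frac12-\frac{2\nu-1}{12(2\nu+1)}$. Thus $\mathcal Lf/f$ is negative at $\omega=0$. Being convex in $\omega$, it passes once from positive to negative as $y$ grows. This gives the lower bound.

**Positivity of $K$.** Let $Y_<=\int_1^y\psi^2dz$ and $Y_>=\int_y^\infty\psi^2dz$. By (22), $(2y+1)^\nu\psi$ decreases. Hence

$$
Y_<\ge\tfrac13(y-1)(2y+1)\psi^2\ge(y-1)Y_>.\tag{23}
$$

In $\mathcal R$ we use $z\psi_z^2\le-\nu\psi\psi_z$ and integrate by parts. With (22) and (23), this gives

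$$
\mathcal R\le\frac\nu2Y_>+\frac{\nu\theta(y^2-1)}{2y+1}\psi^2\le\frac\nu2Y_>+\frac{3\nu\theta(y+1)}{(2y+1)^2}Y_< .
$$

Since $y-2y_s\ge-1$, the integral in (21) is at least $\frac16j\ln(1+1/y)\ge j/[3(2y+1)]$. Therefore

$$
\frac K\nu\ge\Big[\frac{12\theta}7+\frac6{7(2y+1)}-\frac{4\theta(y+1)}{(2y+1)^2}\Big]Y_<+\Big[\frac{12\theta}7-\frac23\Big]Y_> .
$$

The first bracket is positive, so we may apply (23) again. With $x=y-1$,

$$
K\ge\frac{2\nu Y_>}{21}\,\frac{42x^4+87x^3-11x^2-36x+36}{(3y^2-1)(2y+1)^2}.
$$

For $x\le1/2$ the numerator is positive because $11x^2+36x<36$. For $x\ge1/2$ it is positive because it equals $42x^4+x^2(87x-20)+9(x-2)^2$. This proves (A).

For small $\beta$, the branch starts toward larger $\mu$. Indeed, at $\beta=0$ the solvability condition at the next order is $\int\psi^2(\phi-\mu_c)\,dy=0$. Since $\phi$ increases to $\mu$, the coefficient of $\psi(0)^2$ in $\mu-\mu_c$ is positive. That coefficient is continuous in $\beta$.

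### 4.2 Weak back reaction

Take $\beta<\delta$ and $\mu$ large. By Section 3.3, $u_\delta$ is large, $\Psi_\delta=\delta$ and $\psi_*=1$. From $2H+D\ge\frac23(U-J)$ and (9),

$$
2-\frac{\sigma'}\sigma\le\frac23\beta^2pE-2\Big(\sqrt{1+M\Psi^2/6}-1\Big).\tag{24}
$$

For $u\ge3$, Eqs. (5) and (13) give $pE\le\frac12(p^2)'+CZ$. For small $\beta$, Eq. (24) then implies $\sigma'/\sigma\ge1-\frac13\beta^2(p^2)'$. Since $p$ is bounded,

$$
\sigma(u_1)\le C\sigma(u_2)e^{-(u_2-u_1)},\qquad 3\le u_1\le u_2.\tag{25}
$$

We now insert (24) in (18). Because $\sigma$ increases, the term with $(p^2)'$ contributes at most $C\beta^2\sigma_*$ over $[3,u_*]$. The other contributions are as follows.

- On $[0,3]$, the integral (18) is at most $6\sigma(3)\le C\sigma_\delta e^{-u_\delta}$.
- On $[3,u_\delta]$, the last term of (24) is at most $-cZ$, which dominates $C\beta^2Z$. Since $\sigma\asymp\sigma_\delta$ on $[u_\delta-1,u_\delta]$, this region gives at most $-c\sigma_\delta$.
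- On $[u_\delta,u_*]$, we get at most $C\beta^2\sigma_*$, by (25).
- Beyond $u_*$, we get at most $C\beta^2\sigma_*$, by (15).

For large $\mu$ the second contribution absorbs the first, and so

$$
s(\ell)\le C\beta^2\sigma_*-c\,\sigma_\delta.\tag{26}
$$

It remains to compare the two areas. Let $T=u_*-u_\delta$. By (14),

$$
\ln(\delta/\beta)=\int_{u_\delta}^{u_*}\lambda\,du\ge\Delta_-T-C .
$$

Also $\sigma'/\sigma\le(\Theta+D)/2$, so (14) gives $\sigma_*\le C\sigma_\delta e^{2T}$. Hence $\sigma_\delta\ge c\,\beta^{2/\Delta_-}\sigma_*$.

Since $\Delta_->1$, the negative term in (26) wins for small $\beta$. Finally, $\sigma_*\ge c\mu^2$ by (16). This proves (B).

### 4.3 Strong back reaction

Now take $\beta$ large, and then $\mu$ large. In this case $u_*=u_\delta$ and $\psi_*=\delta/\beta$. By (5) and (13), $p'\le Z(C/\beta-cp)$, so

$$
p\le C/\beta\qquad\text{for }u\ge u_\beta\equiv3+C\ln\beta.\tag{27}
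$$

By Section 3.3, we may assume that $u_*\ge u_\beta+\beta$, and that $Z(u_\beta)$ is so large that $\lambda(u_\beta)<2$. Equation (16) becomes

$$
\mu\le Cb_*/\beta.\tag{28}
$$

**The boundary condition forces a strong electric field.** Since $\lambda\to\Delta>2$, there is a point $u_c>u_\beta$ where $\lambda=2$ and $\lambda'\ge0$. There $Z\le C$ by (13), and Eqs. (4) and (8f) give

$$
2\Theta\le4+M+np^2,\qquad \Theta^2\ge16-\tfrac43\beta^2E^2.\tag{29}
$$

As $M<4$ and $np^2\le C/\beta^2$ at this point, $\beta E(u_c)\ge c$ for large $\beta$.

If $u_c\le u_*$, then $u_*-u_c\le C$ by (13), and $E$ drops by at most a bounded factor between the two points. If $u_c>u_*$, then (15) gives $\beta E(u_c)\le C(\beta E_*+1/\beta)$. In both cases $\beta E_*\ge c$. The flux $Q=\beta vE$, which increases with $u$, therefore satisfies $Q_*\asymp v_*$.

**The flux persists deep into the bulk.** Consider the interval $[u_*-T,u_*]$ with $T=\epsilon\beta\ge1$, where $\epsilon<1$ will be fixed shortly. On it, $Z\le C(1+|\tau|)$ and $\psi\le C$. Equation (8b) reads

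$$
v(12+2M\Psi^2)=v''+H_av'+Q\beta E .
$$

Integrating it, with $v'>0$ and (13), gives $\int v\Psi^2du\le Cv_*T^2$. By (5) and (27), $Q'\le Cv\Psi^2/\beta^2$. So $Q$ changes by at most $C\epsilon^2v_*$ across the interval.

We fix $\epsilon$, independently of $\beta$, so that $Q\ge Q_*/2$ throughout. Then

$$
v=\frac Q{\beta E}\ge\frac{c\,v_*}{1+|\tau|},\qquad
\int_{u_*-T}^{u_*}\sigma\,du\ge c\,\sigma_*\int_0^T\frac{dz}{(1+z)^{2/3}}\ge c\,\beta^{1/3}\sigma_*.\tag{30}
$$

This interval is the throat.

**The entropy.** By (15), for every $u\ge u_*$,

$$
\Big|\,2\int_u^{b=\Lambda}\sigma\,du'-\Lambda^2\Big|\le C\sigma(u).\tag{31}
$$

If the minimal surface reaches $u_*-T$, then (30) and (31) give $s(\ell)\ge(c\beta^{1/3}-C)\sigma_*$.

Otherwise it is connected and has a deepest point $u_t>u_*-T$. Put $u_m=\max(u_t,u_*)$, so that $v_t\ge cv_m/\beta$. We use the inequality

$$
\sqrt{\sigma^2du^2+v^2dx_1^2}\ge v_t|dx_1|+\sigma\sqrt{1-v_t^2/v^2}\,|du|,
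$$

and keep its last term only for $u\ge u_m$. With (15) and (31), this gives

$$
s(\ell)\ge v_t\ell-C\sigma_m\ge(c\,b_*\ell/\beta-C)\,\sigma_m .
$$

For large $\mu$ this exceeds $\beta^{1/3}\sigma_*$, because $b_*\to\infty$.

In both cases $s(\ell)\ge c\,\beta^{1/3}\sigma_*$ for large $\beta$. By (28), $\sigma_*\ge c\,\beta^2\mu^2$. This proves (C).

## 5 Conclusion and Discussions

We have studied the strip entanglement entropy of the back-reacted Stückelberg soliton near the critical point and at large chemical potential. For $5/2\le\Delta<3$ and small $\beta$, it rises above its insulator value just beyond $\mu_c$, and its finite part later tends to $-\infty$. It is therefore non-monotonic for every width and every $\zeta$.

For large $\beta$ the finite part tends to $+\infty$. The pattern of a maximum followed by a permanent decrease thus fails within the model of Ref. [5], at the same scalar mass. Statements (B) and (C) cover every nodeless soliton, so first order transitions between such solitons do not affect them.

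The two regimes differ in the order of two events. Going inward, the scalar screens the charge when $\psi\sim1$, and its negative potential deforms the geometry when $\beta\psi\sim1$. At small $\beta$ the screening comes first, and the potential then shrinks the minimal surface. At large $\beta$ the flux is still present when the potential becomes important, and it holds a throat open. The same proofs apply if $\mathcal F$ contains a nonnegative quartic term, as in Ref. [7], with $n=\mathcal F_\psi/2\psi$.

Some questions remain open. We have not evaluated $\beta_0$ or $\beta_1$, so at the particular value $\beta=0.25$ the rise is proved but the fall still rests on the numerics of Ref. [5]. Our bounds are one-sided and do not count the extrema at intermediate $\mu$. We have also considered only the soliton phase, and have not compared its free energy with that of hairy black holes [3]. It would be interesting to locate the value of $\beta$ at which the large-$\mu$ behavior changes sign.

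## Appendix: Solutions with Large Chemical Potential

Fix $\beta>0$ and $2<\Delta<3$. In this appendix, constants may depend on $\beta$. We show that every sufficiently large tip value $\Psi_0$ occurs for a hairy soliton, and that $\mu\to\infty$ along these solutions.

**Shooting.** We vary $p_0=p(0)\ge0$ at fixed $\Psi_0$. The solution depends continuously on these data. As long as $\psi>0$ and $k>0$, the bound (12) holds and prevents blow-up. A first zero of $\psi$ or of $k$ is transversal, by (4) and (8e). So the non-admissible values of $p_0$ form an open set.

The admissible values with $\lambda\to\Delta_-$ also form an open set, because $(\psi,p,E,D,H,\lambda)=(0,0,0,0,1,\Delta_-)$ is an attracting fixed point of (4)–(6). This set contains $p_0=0$, for which $k=U\ge3$ and $\Theta>4$, and hence $\lambda<\Delta_-$.

If some value $P$ is not admissible, these two disjoint open sets cannot cover $[0,P]$. By Section 3.2, any remaining value gives a hairy soliton.

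**A non-admissible value independent of $\Psi_0$.** Measure $u$ in units of $\mathcal F_0^{-1/2}$, where $\mathcal F_0$ is the tip value, and let $\Psi_0\to\infty$. The scalar freezes, $\mathcal F$ is replaced by $1$, and $6+M\Psi^2$ is replaced by the finite constant $V_0=\lim M\Psi_0^2/\mathcal F_0$. If $P$ were admissible for arbitrarily large $\Psi_0$, the bound (12) would give a global solution of this limit system with $k\ge0$. It obeys

$$
(av^2E')'=av^2\big[2kp+E(2+\beta^2E^2-2V_0)\big],\qquad k'\le V_0-\tfrac12\beta^2E^2 .
$$

If $\beta^2E^2>2V_0$ and $E'>0$ at some point, then $E$ keeps increasing and $k$ becomes negative, which is a contradiction.

Such a point exists for large $P$. To see this, rescale $u$ once more by $P$, normalize $a(0)=v'(0)=1$, and let $P\to\infty$. The equations reduce to

$$
v'=1/a,\qquad (vE)'=2v/a,\qquad a'=\beta^2E .
$$

Their solution is $E=v$ and $a=e^{\beta^2v^2/2}$, in which $E$ increases without bound. Thus one fixed $P$ is non-admissible for all large $\Psi_0$.

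**Growth of $\mu$.** Since $p_0\le P$, the first rescaling gives a point $u_1\asymp\mathcal F_0^{-1/2}$ at which $w\ge u_1$ and $\Psi\ge\Psi_0/2$. By (12), $\Psi\asymp\Psi_0$ on $[3,4]$.

On this interval, integrating $(\beta^2E^2)'=4\mathcal FJ-2k\beta^2E^2$ and using (13) gives $\int J\le C(1+\int k)$. With (9), it follows that $\int k\ge c\Psi_0$. As $w'/w\ge k/3$, we obtain $w(4)\ge u_1e^{c\Psi_0}\to\infty$.

Finally, $\lambda(4)<2$, so (29) holds at some $u_c>4$ with $Z\le C$. It gives $p+E\ge c$ there. By (13) and (15), $\int_{u_c}^\infty J\le C$, so $a\ge cb\ge cw$ at $u_c$. Therefore

$$
\mu\ge\phi(u_c+1)\ge c\,a(u_c)\ge c\,w(4)\to\infty .
$$
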